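\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathbf{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A single row proof of the generalized pigeon hole bound in MIMO MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns lattice space-time codes for the multiple-input
multiple-output (MIMO) multiple access channel (MAC). Ernvall, Lahtonen, Lu
and Vehkalahti bounded from above the minimum determinant of such a code in
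every error event, in terms of the sizes of the users' constellations.

We give a short proof of their generalized pigeon hole bound, with the same
exponents and an explicit constant. Earlier proofs bring all the rows of a
codeword close to a subspace and then estimate a block determinant. We observe
that it is enough to control one row per user. A comparison of volumes and the
Gram--Schmidt process are then the only tools needed.

In an independent second part we also shorten the proof of the lower bound for
the algebraic codes of the same authors, and remove their restriction on one
of the code parameters.
\end{abstract}

\section{Introduction}
Consider an uplink where $U$ terminals, with $n_t$ antennas each, send to a
common receiver during the same $k\geq Un_t$ channel uses. Each terminal picks
an $n_t\times k$ complex matrix from a box in its own lattice, and raises its
rate by enlarging the box. When a set of users is decoded incorrectly, their
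error matrices can be stacked into one matrix $M$. The criterion of Tarokh
\emph{et al.} \cite{TSC} asks that $\det(MM^\dagger)$ be large. Multiuser
criteria and codes based on this idea can be found in \cite{CoGaBo} and
\cite{bb}.

With more than one user these determinants cannot stay away from zero. The
\emph{pigeon hole bound} of Lu \emph{et al.} \cite{remarks,LuHoVeLa} shows
this for square matrices by letting the codeword of one user vary.
Ernvall \cite{Ern} treated the users one after another, which gave a stronger
bound and allowed any $k\geq Un_t$. The resulting \emph{generalized pigeon hole
bound}, stated for every error event, is the main upper bound of Ernvall,
Lahtonen, Lu and Vehkalahti \cite[Section II]{ELLV}.

The proofs in \cite{Ern} and \cite{ELLV} take place in the space of
$n_t\times k$ matrices. At each step they form the subspace of matrices whose
rows all lie in the span of the rows chosen so far, and find a codeword near
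this subspace. A lemma on rectangular matrices, proved by completing them to
square ones, allows each codeword to be replaced by its projection. In
\cite{ELLV} the determinant of the projected blocks is then estimated by the
generalized Hadamard inequality, the ordinary Hadamard inequality and the
AM--GM inequality.

In this paper we apply the pigeon hole principle to \emph{one row} of each
codeword, and bound the other rows by their lengths. Nothing is lost by doing
so. If $s$ codewords are available and each row has $h$ real coordinates to be
made small, then treating all rows together gains a factor $s^{-1/(n_th)}$ on
each of $n_t$ rows. Treating one row gains the whole factor $s^{-1/h}$ at once.
That row contributes a single factor to the Gram--Schmidt product for the
determinant. The subspaces of matrices, the replacement of blocks by their
projections and the three determinant and mean inequalities are thus no longer
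needed. The complete proof is in Section \ref{upper}.

We keep two ideas from the earlier work: projecting away the rows of the other
users \cite{remarks}, and choosing the users in succession \cite{Ern}. For
$n_t=1$ our choice of codewords is essentially the same as theirs. Looking at
one row is in the spirit of the counting argument for the rate--diversity
trade-off in \cite{TSC}, where codewords that agree in a row have a rank
deficient difference. The two lemmas we use are forms of classical facts, and
both are proved below.

The bound is complemented in \cite{EV} and \cite{ELLV} by algebraic codes whose
decay is estimated from below, extending the two user analysis of
\cite{decay}. In Section \ref{lower} and the Appendix we give a short proof of
that estimate as well. We do not revisit its consequences for the
diversity-multiplexing trade-off.

\subsection{Lattice codes, error events and decay functions}
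We use the setting of \cite{ELLV}. Vectors are rows, spans are taken over
$\C$, and $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm
of a matrix.

\begin{definition}
A \emph{full lattice} in $M_{n_t\times k}(\C)$ is a group
$\La=\Z B_1\oplus\cdots\oplus\Z B_r$, where $r=2n_tk$ and the matrices $B_i$
are linearly independent over $\R$. For $N\geq1$ we put
$$
\La(N)=\Big\{\sum_{i=1}^r b_iB_i \;\Big|\; b_i\in\Z,\ |b_i|\leq N\Big\},
\qquad \beta(\La)=\sum_{i=1}^r\|B_i\|.
$$
\end{definition}

By the triangle inequality,
\begin{equation}\label{rowlength}
\|x\|\leq\beta(\La)N\quad\text{for every row $x$ of every $X\in\La(N)$.}
\end{equation}
User $j$ has a full lattice $\La_j$ and transmits from $\La_j(N_j)$, where
$N_j\geq1$. We write $\beta_j=\beta(\La_j)$. An error event is described by the
set $\I_u=\{i_1,\dots,i_u\}\subseteq\{1,\dots,U\}$ of the $u\geq1$ users in
error.

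\begin{definition}
Let $M=M(X_{i_1},\dots,X_{i_u})$ be the $un_t\times k$ matrix with the blocks
$X_{i_1},\dots,X_{i_u}$ from top to bottom. The \emph{decay function} of the
event $\I_u$ is
$$
D_{\I_u}(N_{i_1},\dots,N_{i_u})
=\min_{X_{i_l}\in\La_{i_l}(N_{i_l})\setminus\{0\}}\sqrt{\det(MM^\dagger)}.
$$
\end{definition}

We abbreviate this to $D_{\I_u}(N)$ when all the sizes equal $N$, and drop the
subscript when $\I_u=\{1,\dots,U\}$.

\section{Upper bounds for the decay function}\label{upper}
To bound the decay function from above we have to find one nonzero codeword
for each user in error, so that the stacked matrix has a small determinant. We
first show how to choose one codeword.

\subsection{The pigeon hole principle for a single row}

\begin{lemma}\label{onerow}
Let $\La\subset M_{n_t\times k}(\C)$ be a full lattice, let $N\geq1$, and let
$V\subset\C^k$ be a complex subspace of dimension $d<k$. Then there is a
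nonzero $X\in\La(N)$ whose last row $x$ satisfies
$$
\dist(x,V)\leq 4\beta(\La)\,N^{1-\frac{n_tk}{k-d}}.
$$
\end{lemma}
\begin{IEEEproof}
Put $h=2(k-d)$ and $R=\beta(\La)N$. There are
$s=(\lfloor N\rfloor+1)^r>N^r$ lattice matrices with all coefficients in
$\{0,\dots,\lfloor N\rfloor\}$. Project the last row of each orthogonally to
$V^\perp\cong\R^h$. By \eqref{rowlength} the resulting points have norm at most
$R$. Let $\delta\leq2R$ be the least distance between the points of two
different matrices. The open balls of radius $\delta/2$ around the $s$ points
are disjoint and lie in a ball of radius $2R$. Hence
$s(\delta/2)^h\leq(2R)^h$, that is,
\begin{equation}\label{packing}
\delta\leq4Rs^{-1/h}\leq4\beta(\La)N^{1-r/h}.
\end{equation}
The difference $X$ of two matrices attaining $\delta$ is a nonzero element of
$\La(N)$, and its last row is at distance $\delta$ from $V$. Finally,
$r/h=n_tk/(k-d)$.
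\end{IEEEproof}

\subsection{The generalized pigeon hole bound}
The remaining tool is the rule that volume is base times height.

\begin{lemma}\label{GS}
Let $M$ be a complex matrix with rows $x_1,\dots,x_q$, and let $V_a$ be the
span of the rows below $x_a$, with $V_q=\{0\}$. Then
$$
\sqrt{\det(MM^\dagger)}=\prod_{a=1}^q\dist(x_a,V_a).
$$
\end{lemma}
\begin{IEEEproof}
Subtract from each $x_a$ its orthogonal projection to $V_a$. This replaces $M$
by $TM$, where $T$ is triangular with ones on the diagonal, so
$\det(MM^\dagger)$ is unchanged. The new rows are mutually orthogonal and have
lengths $\dist(x_a,V_a)$.
\end{IEEEproof}

We can now state the theorem of \cite{Ern} and \cite{ELLV}, with an explicit
constant.

\begin{thm}[Generalized pigeon hole bound]\label{main}
Let $\La_1,\dots,\La_U$ be full lattices in $M_{n_t\times k}(\C)$, where
$k\geq Un_t$. For every error event $\I_u=\{i_1,\dots,i_u\}$ and all
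$N_{i_1},\dots,N_{i_u}\geq1$ we have
$$
D_{\I_u}(N_{i_1},\dots,N_{i_u})\leq
K\prod_{l=1}^{u-1}N_{i_l}^{-\frac{n_t^2(u-l)}{k-n_t(u-l)}},
\qquad K=4^u\prod_{l=1}^u\beta_{i_l}^{n_t}.
$$
In particular $D_{\I_u}(N)\leq KN^{-\alpha}$ with
$\alpha=\sum_{l=1}^{u-1}\frac{n_t^2(u-l)}{k-n_t(u-l)}$.
\end{thm}

Before the proof, let us see where the exponents come from in a small case.

\begin{exam}
Take three users with two antennas each, $k=6$ and $N_1=N_2=N_3=N$. We choose
$X_3$, then $X_2$, then $X_1$, each time applying Lemma \ref{onerow} to the span
of the rows already chosen. Up to constants, the six factors of Lemma \ref{GS}
have the following bounds.
$$
\begin{array}{c|c|c|c|c}
\text{codeword}&d&\text{first row}&\text{last row}&\text{product}\\ \hline
X_1&4&N&N^{-5}&N^{-4}\\
X_2&2&N&N^{-2}&N^{-1}\\
X_3&0&N&N^{-1}&1
\end{array}
$$
Thus $D(N)=O(N^{-5})$, although no condition was placed on any of the first
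rows.
\end{exam}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Number the users so that $i_l=l$. We choose nonzero codewords
$X_u,X_{u-1},\dots,X_1$ in this order. When $X_l$ is to be chosen, the codewords
below it have $d=n_t(u-l)<k$ rows. If these rows are linearly dependent, the
decay function is zero and we are done. Otherwise they span a subspace $V$ of
dimension $d$, and we take the $X_l\in\La_l(N_l)$ given by Lemma \ref{onerow}.

Now apply Lemma \ref{GS} to $M(X_1,\dots,X_u)$. The factor belonging to the last
row of $X_l$ is the distance bounded in Lemma \ref{onerow}. The factor of any
other row is at most the length of that row. By \eqref{rowlength}, the rows of
$X_l$ together contribute at most
\begin{equation}\label{factor}
(\beta_lN_l)^{n_t-1}\cdot4\beta_lN_l^{1-\frac{n_tk}{k-d}}
=4\beta_l^{n_t}N_l^{-\frac{n_td}{k-d}},\qquad d=n_t(u-l).
\end{equation}
The product of these bounds over $l=1,\dots,u$ is the claimed one.
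\end{IEEEproof}

\begin{remark}
The lower blocks may instead be chosen to attain their own decay function. For
$u\geq2$, \eqref{factor} then compares two error events:
$$
D_{\I_u}(N_{i_1},\dots,N_{i_u})\leq
4\beta_{i_1}^{n_t}N_{i_1}^{-\frac{n_t^2(u-1)}{k-n_t(u-1)}}\,
D_{\I_u\setminus\{i_1\}}(N_{i_2},\dots,N_{i_u}).
$$
\end{remark}

\begin{remark}
The first inequality in \eqref{packing} needs no lattice. Let user $l$ have
$n_l$ antennas and an arbitrary codebook of $s_l\geq2$ matrices, with rows of
length at most $R_l$. Assume that $n_1+\cdots+n_u\leq k$, and put
$d_l=n_{l+1}+\cdots+n_u$. The same proof gives nonzero codeword differences,
one for each user, whose stacked matrix satisfies
$$
\sqrt{\det(MM^\dagger)}\leq\prod_{l=1}^u2\,(2R_l)^{n_l}\,
s_l^{-\frac{1}{2(k-d_l)}}.
$$
\end{remark}

\section{Lower bounds for the algebraic constructions}\label{lower}
In this section we recall the codes of \cite{EV} and \cite{ELLV} and state the
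lower bound for their decay. The proof uses some algebraic number theory and
is postponed to the Appendix. Here $k=Un_t$.

Let $E$ be an imaginary quadratic field, and let $L\subset\C$ be a cyclic
extension of $E$ of degree $Un_t$, with Galois group generated by $\sigma$. Put
$\tau=\sigma^U$. Let $p\in\OO_E$ be an inert prime, so that $\OO_L/p\OO_L$ is a
field. Examples of such data are tabulated in \cite{ELLV}. Automorphisms act on
matrices entry by entry.

Let $\Pi$ be the $n_t\times n_t$ matrix with ones just below the diagonal, $p$ in
the upper right corner and zeros elsewhere. Then $\Pi^{n_t}=pI$. For $z\in L$ and
$x=(x_1,\dots,x_{n_t})\in\OO_L^{n_t}$ put
\begin{equation}\label{psi}
\Delta(z)=\diag\big(z,\tau(z),\dots,\tau^{n_t-1}(z)\big),\qquad
\psi(x)=\sum_{a=1}^{n_t}\Pi^{a-1}\Delta(x_a).
\end{equation}
The matrix $\psi(x)$ is the one denoted by $M(x_1,\dots,x_{n_t})$ in \cite{ELLV}.
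Fix an integer $m\geq1$. The lattice $\La_j$ of user $j$ consists of the
matrices
\begin{equation}\label{code}
X_j=\big(\psi(x),\ \sigma\psi(x),\ \dots,\ p^{-m}\sigma^{j-1}\psi(x),\ \dots,\
\sigma^{U-1}\psi(x)\big),\qquad x\in\OO_L^{n_t},
\end{equation}
where only the $j$th block has the factor $p^{-m}$.

Up to fixed nonzero factors, the entries of $X_j$ are the numbers
$\sigma^s(x_a)$ with $0\leq s<k$ and $1\leq a\leq n_t$, each occurring once.
Thus $\La_j$ is a rescaled sum of $n_t$ copies of the Minkowski embedding of
$\OO_L$, and so is a full lattice. We fix any basis for it. By
\eqref{rowlength}, if $X_j\in\La_j(N_j)$, then all the $\sigma^s(x_a)$ are
$O(N_j)$.

\begin{thm}\label{lowerthm}
For the code \eqref{code} there is a constant $c>0$ such that
$$
D_{\I_u}(N_{i_1},\dots,N_{i_u})\geq
\begin{cases}
c\,(N_{i_1}\cdots N_{i_u})^{-(U-1)n_t}&\text{if $u>1$,}\\
c&\text{if $u=1$.}
\end{cases}
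$$
\end{thm}

This is the lower bound of \cite[Section VI]{ELLV}, where it is assumed that
$m>U(n_t-1)/2$. Together with Theorem \ref{main} it gives the optimality
statement of that paper, now for every $m\geq1$.

\begin{corollary}
For the code \eqref{code} there are constants $c,K>0$ such that for all $N\geq1$
$$
cN^{-(U-1)n_t}\leq D(N,1,\dots,1)\leq KN^{-(U-1)n_t}.
$$
\end{corollary}

\section{Appendix}
We now prove Theorem \ref{lowerthm}. The use of an inert prime, and the Galois
invariance of the determinant, come from \cite{EV}, which builds on
\cite{LuHoVeLa}. Dividing by powers of $\Pi$ is the usual way to handle a
division algebra over a local field \cite{Reiner}. In place of expanding the
determinant in a basis and quoting a Liouville type theorem, we apply the
classical norm argument to one minor. This treats all error events together.

\begin{lemma}\label{minor}
Let $i_1<\cdots<i_u$, and let $X_j\in\La_j$ be nonzero for each $j\in\I_u$. Let
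$A$ be the square matrix obtained from $p^mM(X_{i_1},\dots,X_{i_u})$ by keeping
the block columns with numbers in $\I_u$. Then $\theta=\det(A)$ is a nonzero
element of $\OO_L$, and $\tau(\theta)=\theta$.
\end{lemma}
\begin{IEEEproof}
Let $X_j$ come from $x^{(j)}\in\OO_L^{n_t}$. For $i,j\in\I_u$, the $(j,i)$ block
of $A$ is $\sigma^{i-1}\psi(x^{(j)})$ if $i=j$, and $p^m$ times this matrix if
$i\neq j$. Hence $\theta\in\OO_L$.

Direct multiplication gives $\Pi^{-1}\Delta(z)\Pi=\Delta(\tau(z))$. As $\sigma$
fixes $\Pi$ and commutes with $\tau$, it follows from \eqref{psi} that every
block $B$ of $A$ satisfies $\tau(B)=\Pi^{-1}B\Pi$. So $\tau(A)$ is similar to
$A$, and $\tau(\theta)=\theta$.

If $p$ divides $x_1$, then \eqref{psi} and $\Pi^{n_t}=pI$ give
$$
\psi(x_1,\dots,x_{n_t})=\Pi\,\psi(x_2,\dots,x_{n_t},x_1/p).
$$
A nonzero $x$ admits only finitely many such steps, because $n_t$ of them divide
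$x$ by $p$. We can therefore write $\psi(x^{(j)})=\Pi^{e_j}\psi(y^{(j)})$, where
$p$ does not divide the first coordinate of $y^{(j)}$. Removing the invertible
factor $\Pi^{e_j}$ from each block row $j$ of $A$ leaves the matrix of the same
form built from the $y^{(j)}$. Modulo $p$ this matrix is block diagonal, since
$m\geq1$. Each of its diagonal blocks is lower triangular modulo $p$, since
$\Pi$ is strictly lower triangular modulo $p$. Its diagonal entries are
congruent to conjugates of the numbers $y^{(j)}_1$, and these are nonzero in
the field $\OO_L/p\OO_L$. Hence $\theta\neq0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{lowerthm}]
Reordering the blocks does not change $\det(MM^\dagger)$, so we may assume
that $i_1<\cdots<i_u$. Take nonzero $X_j\in\La_j(N_j)$ for $j\in\I_u$, and let
$A$ and $\theta$ be as in Lemma \ref{minor}. Since $\sigma^U(\theta)=\theta$, the
product $\theta\,\sigma(\theta)\cdots\sigma^{U-1}(\theta)$ is fixed by $\sigma$.
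It is thus a nonzero integer of the imaginary quadratic field $E$, and
\begin{equation}\label{norm}
\prod_{s=0}^{U-1}|\sigma^s(\theta)|\geq1.
\end{equation}
The entries in block row $j$ of $\sigma^s(A)$ are $O(N_j)$. Hence
$|\sigma^s(\theta)|\leq C(N_{i_1}\cdots N_{i_u})^{n_t}$ for all $s$, where $C$
depends only on the code. By the Cauchy--Binet formula,
$\sqrt{\det(MM^\dagger)}$ is at least the absolute value of any maximal minor
of $M$. With \eqref{norm} we get
$$
\sqrt{\det(MM^\dagger)}\geq|p|^{-mun_t}|\theta|
\geq|p|^{-mun_t}C^{-(U-1)}(N_{i_1}\cdots N_{i_u})^{-(U-1)n_t}.
$$

If $\I_u=\{j\}$, then $\theta=\det\sigma^{j-1}\psi(x^{(j)})$. The factors in
\eqref{norm} are then the numbers $|\det\sigma^{i-1}\psi(x^{(j)})|$,
$1\leq i\leq U$, in some order, and one of them is at least $1$. By \eqref{code},
$X_j$ has a maximal minor of absolute value at least $|p|^{-mn_t}$. The
Cauchy--Binet formula completes the proof.
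\end{IEEEproof}

\section{Conclusion}
The full decay in the generalized pigeon hole bound can be obtained from one
row of each user's codeword. The tools used in this paper were the following.
\begin{itemize}
\item For the upper bound, a packing argument for a single row
(Lemma \ref{onerow}) and the Gram--Schmidt product (Lemma \ref{GS}).
\item For the lower bound, reduction modulo $p$ (Lemma \ref{minor}) and the norm
of a single minor (inequality \eqref{norm}).
\end{itemize}
The exponents are those of \cite{ELLV}, and the gap between the two bounds when
several rates grow together is unchanged.

\end{document}
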